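\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\mathsf K^{\rm b}}
\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\modu}{\mathrm{mod}\text{-}}
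\newcommand{\proj}{\mathrm{proj}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\simp}{sim}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\begin{document}

\title{A homological criterion for transitivity of silting mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara and Iyama proved that irreducible silting mutation is transitive for local, hereditary and canonical algebras. We prove transitivity for every finite dimensional algebra whose bounded derived category has a bounded t-structure with the following property: if two objects of the heart have no morphisms in degrees $0$ and $1$, then they have none in any degree. Moreover, any common summand of two silting objects can be kept fixed along the way. The theorem applies to the Geiss-Leclerc-Schr\"oer algebras of all symmetrizable Cartan matrices, to skew group algebras of $p$-groups over quasi-tilted algebras in characteristic $p$, and to canonical algebras with non-reduced points. It becomes false if the degrees $0,1$ are replaced by $0,1,2$.
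\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Silting mutation, introduced by Aihara and Iyama \cite{AI}, replaces a summand of a silting object to produce another silting object. It is called irreducible when the replaced summand is indecomposable. Since it can be performed at every summand, one may hope to reach all silting objects from a single one. This is the subject of \cite[Question 1.1]{AI}.

\begin{question}\label{question}
Say that a finite dimensional algebra $A$ satisfies (T) if any two basic silting objects in $\Kb(\proj A)$ are joined by a sequence of irreducible mutations, and (T$'$) if they are joined by a sequence of arbitrary mutations. Which algebras have these properties?
\end{question}

The main theorem \cite[Theorem 1.2]{AI} establishes (T) for local, hereditary and canonical algebras. In the last two cases it is deduced from the transitivity of the braid group action on exceptional sequences, due to Crawley-Boevey, Ringel and Kussin-Meltzer \cite{C,R1,KM}. See also \cite{DF} for silting objects over hereditary categories. Property (T) is also known for silting-discrete algebras, which include the representation-finite symmetric algebras \cite{Ai,AM}. In the other direction, some symmetric algebras fail (T) \cite[\S6.3]{DIJ}, the first example being due to Aihara, Grant and Iyama. Dugas \cite{D} found algebras which fail (T$'$), one of them of global dimension three.

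We show that the three cases in \cite{AI} are instances of one homological criterion. For objects $X,Y$ of a triangulated category, put
\[g(X,Y):=\inf\{p\in\Z\mid\Hom(X,Y[p])\neq0\},\]
where $\inf\emptyset=\infty$. Borrowing a word from commutative algebra, we define the \emph{grade} of the heart $\HH$ of a bounded t-structure as the supremum of the \emph{finite} values of $g(U,W)$ for $U,W\in\HH$. Thus $\HH$ has grade at most one if and only if, for all $U,W\in\HH$,
\[\Hom(U,W)=0=\Hom(U,W[1])\quad\Longrightarrow\quad\Hom(U,W[p])=0\ \text{ for all }p.\]

\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra over a field. Assume that $\Db(\modu A)$ has a bounded t-structure whose heart has grade at most one. Then $A$ satisfies {\rm(T)}. More precisely, two basic silting objects with a common summand $N$ (possibly zero) are joined by a sequence of irreducible mutations in which every term has $N$ as a summand.
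\end{theorem}

The module category of a local algebra has grade zero. Hereditary and canonical algebras are derived equivalent to hereditary abelian categories, which have grade at most one. So Theorem \ref{main} contains \cite[Theorem 1.2]{AI}. No chain condition is imposed on the heart, and $A$ need be neither silting-discrete nor of finite global dimension. In section \ref{examples} we obtain the following applications.

\begin{corollary}\label{applications}
Let $A$ be one of the following finite dimensional algebras over a field $k$.
\begin{itemize}
\item[(a)] An algebra such that every brick in $\Db(\modu A)$ is a shift of a module.
\item[(b)] A skew group algebra $B*G$, where $B$ is quasi-tilted, $G$ is a finite $p$-group and $\operatorname{char}k=p$.
\item[(c)] A Geiss-Leclerc-Schr\"oer algebra $H(C,D,\Omega)$, for any symmetrizable generalized Cartan matrix $C$, symmetrizer $D$ and acyclic orientation $\Omega$.
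\item[(d)] A canonical algebra with multiplicities (Definition \ref{multiplicities}).
\end{itemize}
Then $A$ satisfies {\rm(T)}. For these algebras, and for all algebras in Theorem \ref{main}, so does $\Lambda\otimes_kA$ whenever $\Lambda$ is a finite dimensional local algebra, commutative or not, with residue field $k$.
\end{corollary}

The bound on the grade is optimal by Example \ref{sharp}. The table summarizes the situation.
\[\begin{array}{|c||c|c|}
\hline
\text{some heart has grade}&\text{(T) always holds}&\text{(T$'$) always holds}\\ \hline\hline
\le1&\text{Yes (Theorem \ref{main})}&\text{Yes}\\ \hline
\le2&\text{No (Example \ref{sharp})}&\text{not decided here}\\ \hline
\le3&\text{No}&\text{No \cite{D}}\\ \hline
\end{array}\]

Our proof uses neither braid group actions nor a classification of hereditary categories. We pass to simple-minded collections by the bijection of Koenig-Yang \cite{KY}, and show that any two mutation classes have a brick in common. Several steps adapt older ideas. Shrinking the cohomological spread by simple-minded mutation is used by Hara-Wemyss \cite{HW} in the silting-discrete case. Lemma \ref{completion} extends the perpendicular calculus of Geigle-Lenzing \cite{GL2}. The descent in section \ref{descent} is modelled on Schofield's induction for exceptional modules, as presented in \cite{R2}. Heredity is replaced by a lemma on intersections of torsion and torsion-free classes (Proposition \ref{intersection}) and a dimension count in rank two (Lemma \ref{no chain}).

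\medskip
\noindent{\bf Notations }
We fix a field $k$. Categories and functors are $k$-linear, and modules are right modules. We write $\Hom^p(X,Y):=\Hom(X,Y[p])$ and $\Hom^*:=\bigoplus_p\Hom^p$. For a class $\XX$ of objects in a triangulated category, $\Filt\XX$ is its extension closure, $\thick\XX$ is its thick closure, and
\[\XX^\perp:=\{Y\mid\Hom^*(\XX,Y)=0\},\qquad{}^\perp\XX:=\{Y\mid\Hom^*(Y,\XX)=0\}.\]
The class $\XX*\YY$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\XX$ and $Y\in\YY$. An object $X$ is a \emph{brick} if $\Hom^{<0}(X,X)=0$ and $\End(X)$ is a division ring. An object $M\in\Kb(\proj A)$ is \emph{silting} if $\Hom^{>0}(M,M)=0$ and $\thick M=\Kb(\proj A)$.

A \emph{heart} always means the heart of a bounded t-structure. If $\BB$ and $\HH$ are hearts with $\BB\subset\HH[1]*\HH$, we call $\BB$ a \emph{tilt} of $\HH$. In this case
\[\TT_\BB:=\HH\cap\BB\quad\text{and}\quad\FF_\BB:=\HH\cap\BB[-1]\]
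form a torsion pair $(\TT_\BB,\FF_\BB)$ in $\HH$, and $(\FF_\BB[1],\TT_\BB)$ is a torsion pair in $\BB$ \cite{HRS,P}. In particular $\HH\subset\BB*\BB[-1]$, and each simple object of $\BB$ lies in $\HH$ or in $\HH[1]$.

\section{Simple-minded collections}

In this section $\DD$ is a $\Hom$-finite triangulated category.

\subsection{Definition and mutation}

A finite set $L$ of bricks is a \emph{simple-minded collection} if $\thick L=\DD$ and $\Hom^{\le0}(S,T)=0$ for all distinct $S,T\in L$. Then $\Filt L$ is a heart which is a length category with set of simple objects $L$. Conversely, if a heart $\BB$ is a length category whose set $\simp\BB$ of simple objects is finite, then $\simp\BB$ is a simple-minded collection. We rely on the following result.

\begin{theorem}\cite[Theorems 6.1 and 7.12]{KY}\label{KY}
Let $A$ be a finite dimensional algebra. Basic silting objects $M=M_1\oplus\cdots\oplus M_n$ in $\Kb(\proj A)$ correspond bijectively to simple-minded collections $\{S_1,\ldots,S_n\}$ in $\Db(\modu A)$, in such a way that $\Hom^p(M_i,S_j)\ne0$ exactly when $i=j$ and $p=0$. Irreducible mutation at $M_i$ corresponds to mutation at $S_i$.
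\end{theorem}

Mutation at $S_i$ is recalled below. Taking $P=M$ and $I=\nu M$, where $\nu$ is the Nakayama functor, we see that $\Db(\modu A)$ satisfies the next condition. We impose it on $\DD$ from now on.

\begin{assumption}\label{A1}
There is a simple-minded collection in $\DD$. For each such collection $L$ there are $P,I\in\DD$ such that, for every $S\in L$, each of $\Hom^p(P,S)$ and $\Hom^p(S,I)$ is non-zero exactly when $p=0$.
\end{assumption}

Call an extension closed exact abelian subcategory of a heart \emph{finite} if it is equivalent to $\modu B$ for a finite dimensional algebra $B$. A brick $E$ in a heart is \emph{finite} if $\Filt E$ is finite.

With respect to the heart $\Filt L$, the object $P$ has cohomology in non-positive degrees. Hence $\Hom^1(P,P)=0$, and $H^0(P)$ is a projective generator of $\Filt L$. So $\Filt L$ is finite, as is its Serre subcategory $\Filt J$ for any $J\subset L$. In particular, members of simple-minded collections are finite bricks.

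\begin{lemma}\label{universal}
Let $\WW$ be a finite subcategory and $X\in\DD$ with $\Hom^{<0}(\WW,X)=0$. Then there is a morphism $u:Z\to X$ with $Z\in\WW$ such that $\Hom(V,u)$ is bijective for all $V\in\WW$. Its cone $C$ satisfies $\Hom^{\le0}(\WW,C)=0$.
\end{lemma}

\begin{proof}
The functor $\Hom(-,X)$ on $\WW\simeq\modu B$ is left exact and has finite dimensional values, so it is representable. This gives $u$. For the second assertion it remains to see that $\Hom^1(V,u)$ is injective for $V\in\WW$. If an extension $0\to Z\xrightarrow{i}Z'\to V\to0$ lies in its kernel, then $u$ extends to $Z'$. Hence $u=uri$ for some $r:Z'\to Z$. This forces $ri=1$, so the extension splits.
\end{proof}

We refer to $u$, and to its dual version $X\to Z$, as the \emph{universal morphism}.

\begin{definition}
Let $J$ be a subset of a simple-minded collection $L$. For $S\in L\setminus J$, complete the universal morphism from $\Filt J$ to $S[1]$ to a triangle
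\begin{equation}\label{mutation triangle}
S\to S'\to Z_S\to S[1].
\end{equation}
The \emph{right mutation} at $J$ is $\mu_J^-(L):=J[-1]\cup\{S'\mid S\in L\setminus J\}$. Dually, the \emph{left mutation} $\mu^+_J(L)$ consists of $J[1]$ and the cones of the universal morphisms from the objects $S[-1]$ to $\Filt J$.
\end{definition}

These are again simple-minded collections (cf.\ \cite{KY,As2}). Indeed, $S'\in\Filt L$ and $\Hom^{\le1}(J,S')=0$ by Lemma \ref{universal}. Therefore $\Hom(S',T')\simeq\Hom(S,T')\simeq\Hom(S,T)$ for $S,T\in L\setminus J$, compatibly with composition. Since $S'\to Z_S$ is universal, we have $\mu^+_{J[-1]}\mu^-_J(L)=L$.

When $J$ has one element we obtain the mutations in Theorem \ref{KY}. Two collections are \emph{connected} if they are joined by a sequence of mutations at single elements. The equivalence classes are called \emph{components}.

\subsection{Hearts of grade at most one}

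From here to the end of section \ref{transitivity} we also impose the following condition. Both assumptions pass to the opposite category.

\begin{assumption}\label{A2}
A heart $\HH\subset\DD$ of grade at most one is given.
\end{assumption}

Unless we say otherwise, $H^a$ and $\tau$ denote cohomology and truncation with respect to $\HH$. This subsection proves that bricks behave as in the hereditary case.

\begin{proposition}\label{stalk}
\begin{itemize}
\item[(a)] Each brick $X$ lies in $\HH[d]$ for some integer $d=:\deg X$.
\item[(b)] If $S,T$ belong to a simple-minded collection and $\deg S<\deg T$, then $\Hom^*(S,T)=0$.
\item[(c)] For any class $\XX$, both $\XX^\perp$ and ${}^\perp\XX$ are closed under truncations.
\end{itemize}
\end{proposition}

All three statements come from one formula.

\begin{lemma}\label{formula}
For $X,Y\in\DD$ we have $g(X,Y)=\min_{a,b}\{g(H^aX,H^bY)+b-a\}$.
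\end{lemma}

\begin{proof}
Let $s$ be the right hand side. By d\'evissage, $\Hom^{<s}(X',Y')=0$ for all truncations $X'$ of $X$ and $Y'$ of $Y$. So we may assume $s<\infty$.

Consider the pairs $(a,b)$ with $g(H^aX,H^bY)<\infty$, and let $q$ be the least value of $b-a$ among them. Those with $b-a=q$ contribute at most $q+1$ to the minimum, and the others contribute at least $q+1$. So $s$ is attained at a pair $(a,b)$ with $b-a=q$. The minimality of $q$ gives
\[\Hom^s(\tau^{\ge a}X,\tau^{\le b}Y)\simeq\Hom^{s+a-b}(H^aX,H^bY)\ne0.\]
This group embeds into $\Hom^s(X,Y)$, since $\Hom^{s-1}(\tau^{\ge a}X,\tau^{>b}Y)=0=\Hom^{s-1}(\tau^{<a}X,Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stalk}]
(a) Fix $a\in\Z$, and put $X'=\tau^{<a}X$ and $X''=\tau^{\ge a}X$. As $g(X,X)=0$, Lemma \ref{formula} shows that there are no morphisms of negative degree between truncations of $X$. Hence the natural map $\Hom(X'',X')\to\End(X)$ is injective. Its image has square zero, so $\Hom(X'',X')=0$ and $g(X'',X')\ge1$. But by Lemma \ref{formula}, $g(X'',X')$ is either infinite or at most $0$. Thus it is infinite, $X\simeq X'\oplus X''$, and one of the summands is zero. As $a$ was arbitrary, (a) follows.

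(b) We have $g(S,T)\ge1$, whereas a finite value would be at most $1+\deg S-\deg T\le0$.

(c) This is a direct consequence of Lemma \ref{formula}.
\end{proof}

\subsection{Reduction}

The next result lets us argue by induction on the size of a collection.

\begin{proposition}\label{reduction}
Let $J$ be a subset of a simple-minded collection $L$.
\begin{itemize}
\item[(a)] For $m\gg0$, the right mutations at $J,J[-1],\ldots,J[1-m]$ turn $L$ into $J[-m]\cup K$, where $K$ is independent of $m$, $\thick K=J^\perp$ and $\thick J={}^\perp K$.
\item[(b)] The category $\thick J$, with $\HH\cap\thick J$ as heart, satisfies Assumptions \ref{A1} and \ref{A2}.
\item[(c)] Any sequence of mutations of $J$ in $\thick J$ is induced by the sequence of mutations of $L$ at the same objects.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The morphism $S\to S'$ in \eqref{mutation triangle} is non-zero, so $\deg S'\ge\deg S$. Hence after enough steps all degrees in $J[-m]$ are smaller than all degrees in the remaining set $K$. Then $\Hom^*(J,K)=0$ by Proposition \ref{stalk}(b), and further steps leave $K$ unchanged. It follows that $\thick J*\thick K$ is a triangulated subcategory. It contains a simple-minded collection, so it equals $\DD$. This gives both equalities.

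(b) By (a) and Proposition \ref{stalk}(c), $\HH\cap\thick J$ is a heart of $\thick J$, and its grade is at most one. By (a) and its dual, the inclusion $\thick J\to\DD$ has both adjoints. Let $J'$ be a simple-minded collection in $\thick J$. For $m\gg0$, the set $J'\cup K[m]$ is a simple-minded collection in $\DD$. Apply the left adjoint to its object $P$ and the right adjoint to its object $I$. The results satisfy Assumption \ref{A1} for $J'$.

(c) The universal morphisms involved are the same in $\thick J$ and in $\DD$.
\end{proof}

\section{Transitivity for hearts of grade at most one}\label{transitivity}

This section is devoted to the following theorem, from which we derive Theorem \ref{main} at the end.

\begin{theorem}\label{connected}
Under Assumptions \ref{A1} and \ref{A2}, any two simple-minded collections in $\DD$ are connected.
\end{theorem}

All simple-minded collections have the same size $n$, namely the rank of $K_0(\DD)$. We use induction on $n$, the case $n=0$ being trivial. \emph{Until the theorem is proved, we let $n\ge1$ and assume it for smaller ranks.}

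We say that a brick \emph{occurs} in a component if one of its shifts belongs to a collection in that component.

\begin{lemma}\label{shared}
A brick occurs in at most one component. In particular, components are closed under shifts.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ contain shifts of $E$. By Proposition \ref{reduction}(a), for all $m\gg0$ they are connected to $\{E[-m]\}\cup K$ and $\{E[-m]\}\cup K'$, where $K$ and $K'$ are simple-minded collections in $E^\perp$. By Proposition \ref{reduction}(b) and induction, a sequence of mutations joins $K$ to $K'$ in $E^\perp$. Take $m$ so large that $\Hom^{\le1}(S,E[-m])=0$ for each of the finitely many objects $S$ appearing in this sequence. The same mutations, performed in $\DD$, then leave $E[-m]$ unchanged.
\end{proof}

Call a heart \emph{intermediate} if it is a tilt of $\HH$ of the form $\Filt L$ for a simple-minded collection $L$. Equivalently, all members of $L$ have degree $0$ or $1$. The proof of the theorem rests on three propositions.

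\begin{proposition}\label{two degrees}
Every component contains $\simp\BB$ for some intermediate heart $\BB$.
\end{proposition}

\begin{proposition}\label{intersection}
Let $\BB$ and $\BB'$ be intermediate hearts. If $\TT_\BB\cap\FF_{\BB'}\ne0$, then it contains a finite brick.
\end{proposition}

\begin{proposition}\label{occurs}
Let $\BB$ be an intermediate heart. Assume that $\BB=\HH$, or that $\HH$ contains no simple-minded collection. Then every finite brick lying in $\TT_\BB$ or in $\FF_\BB$ occurs in the component of $\simp\BB$.
\end{proposition}

We first explain how they imply the theorem.

\begin{proof}[Proof of Theorem \ref{connected}]
Suppose that $\HH$ contains a simple-minded collection. Then $\HH$ is intermediate and $\TT_\HH=\HH$. A member of any collection is a shift of a finite brick in $\HH$. So Proposition \ref{occurs} and Lemma \ref{shared} connect that collection to $\simp\HH$.

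Suppose that $\HH$ contains no simple-minded collection. By Proposition \ref{two degrees}, it suffices to connect $\simp\BB$ and $\simp\BB'$ for intermediate hearts $\BB$ and $\BB'$. By Proposition \ref{occurs} and Lemma \ref{shared}, we need only a finite brick of $\TT_\BB$ which lies in $\TT_{\BB'}$ or in $\FF_{\BB'}$.

If $\TT_\BB\cap\FF_{\BB'}\ne0$, Proposition \ref{intersection} provides one. Otherwise, taking images gives $\Hom(\TT_\BB,\FF_{\BB'})=0$, so $\TT_\BB\subset\TT_{\BB'}$. As $\simp\BB\not\subset\HH[1]$, some member of $\simp\BB$ lies in $\TT_\BB$, and it is the required brick.
\end{proof}

\subsection{Intermediate hearts}

\begin{proof}[Proof of Proposition \ref{two degrees}]
Among the collections in the component with all degrees non-negative, choose $L$ whose largest degree $d$ is minimal. Assume $d\ge2$, and let $J$ be the set of members of degree $d-1$ or $d$. Then $\Filt J$ is a tilt of $\HH[d-1]\cap\thick J$.

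Let $S\in L\setminus J$. Since $\deg S\le d-2$, we have $\Hom(\HH[d],S[1])=0$. By universality, the object $Z_S\in\Filt J$ in \eqref{mutation triangle} has no non-zero subobject in $\HH[d]\cap\Filt J$. Thus $Z_S\in\HH[d-1]$, and $0\le\deg S'\le d-1$.

So all degrees in $\mu_J^-(L)$ lie between $0$ and $d-1$. This collection contains $J[-1]$, so it is connected to $L$ by Lemma \ref{shared}. This contradicts the choice of $L$.
\end{proof}

For $Z\in\HH$, let $\mathsf T(Z)$ be the class of objects having a finite filtration whose factors are quotients of $Z$. It is the smallest subcategory of $\HH$ containing $Z$ and closed under quotients and extensions. The next fact is well known for modules (cf.\ \cite{As1}).

\begin{lemma}\label{onto brick}
Let $Y\in\HH$ be a brick and $Z\in\mathsf T(Y)$. Every non-zero morphism $f:Z\to Y$ is an epimorphism with kernel in $\mathsf T(Y)$.
\end{lemma}

\begin{proof}
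Let $Z_1\subset Z$ be the first term of a filtration by quotients of $Y$. If $f|_{Z_1}\ne0$, then $Y\to Z_1\to Y$ is invertible. So $f|_{Z_1}$ is an isomorphism and $\ker f\simeq Z/Z_1$. Otherwise apply induction on the length of the filtration to $Z/Z_1\to Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intersection}]
Put $\XX:=\TT_\BB\cap\FF_{\BB'}$. Subobjects are taken in $\HH$, while `length' means length in $\BB$. If $Z'\subsetneq Z$ both lie in $\TT_\BB$, then so does $Z/Z'$. Hence $Z'$ has smaller length than $Z$.

(i) We construct $G\in\XX$ such that $\Hom(-,G)$ is exact on $\XX$ and kills no non-zero object of $\XX$.

Let $I$ be given by Assumption \ref{A1} for $\simp\BB'[-1]$. Since $\FF_{\BB'}\subset\BB'[-1]$ and $\TT_{\BB'}\subset\BB'$, we have $\Hom^{<0}(\HH,I)=0$ and $\Hom(\TT_{\BB'},I)=0$. So $\Hom(-,I)\simeq\Hom(-,H^0I)$ on $\HH$, and $H^0I\in\FF_{\BB'}$. Let $G$ be the largest subobject of $H^0I$ in $\TT_\BB$. Then $G\in\XX$ and $\Hom(-,G)\simeq\Hom(-,I)$ on $\XX$, as required.

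(ii) We pass to a minimal subcategory of $\XX$.

For $0\ne Z\in\XX$ we have $\mathsf T(Z)\subset\TT_\BB$. By the remark on lengths, $G$ has a largest subobject $G_Z$ in $\mathsf T(Z)$. It lies in $\XX$, and it is non-zero by (i). Choose $G'=G_{Z_0}$ of minimal length among these, and put
\[\YY:=\mathsf T(G')\cap\FF_{\BB'}\subset\XX.\]
Let $0\ne Z\in\YY$. Then $\mathsf T(Z)\subset\mathsf T(G')\subset\mathsf T(Z_0)$ gives $G_Z\subset G'$, so $G_Z=G'$. Consequently
\begin{equation}\label{minimal}
\mathsf T(Z)=\mathsf T(G')\quad\text{and}\quad\Hom(Z,G')=\Hom(Z,G).
\end{equation}

(iii) We show that $\YY=\Filt Y$ for a finite brick $Y$.

Take $0\ne Y\in\YY$ of minimal length. As $\YY$ is closed under images, every non-zero endomorphism of $Y$ is an epimorphism. Since $\End(Y)$ is finite dimensional, $Y$ is a brick.

Let $0\ne Z\in\YY$. By \eqref{minimal}, $Y\in\mathsf T(Z)$ and $Z\in\mathsf T(Y)$. The first relation gives a non-zero morphism $Z\to Y$. By the second and Lemma \ref{onto brick}, it is an epimorphism with kernel in $\YY$. Induction on length gives $Z\in\Filt Y$, so $\YY=\Filt Y$.

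By (i) and \eqref{minimal}, $G'$ is an injective cogenerator of the $\Hom$-finite length category $\Filt Y$. Thus $Y$ is finite.
\end{proof}

\subsection{Completion of finite bricks}

Here we place a finite brick of $\TT_\BB$ in a simple-minded collection of a special shape.

\begin{lemma}\label{truncation}
Let $\BB$ be a heart and $\Phi$ a cohomological functor on $\DD$. Write $\Phi^p:=\Phi\circ[p]$, and assume $\Phi^p(\BB)=0$ for $p\ne0,1$. Then the class of objects killed by all $\Phi^p$ is closed under truncations with respect to $\BB$.
\end{lemma}

\begin{proof}
For such an object $X$ we have $\Phi^p(\tau_\BB^{>0}X)\simeq\Phi^{p+1}(\tau_\BB^{\le0}X)$. The left hand side vanishes for $p\le0$, and the right hand side for $p>0$.
\end{proof}

\begin{lemma}\label{completion}
Let $\BB$ be an intermediate heart and $E\in\TT_\BB$ a finite brick. Then there is a subset $W\subset\BB$ such that $\{E\}\cup W[1]$ is a simple-minded collection.
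\end{lemma}

\begin{proof}
Let $F\in\HH$, and let $Z^0\to F$ be the universal morphism from $\Filt E$. Denote its kernel and cokernel in $\HH$ by $K$ and $Q$. Lemmas \ref{universal} and \ref{formula}, applied to its cone, give $g(E,K)\ge2$ and $g(E,Q)\ge1$. The universal morphism $Z^1\to Q[1]$ then defines an exact sequence $0\to Q\to Q'\to Z^1\to0$ in $\HH$ with $g(E,Q')\ge2$. Since $\HH$ has grade at most one, $K$ and $Q'$ lie in $E^\perp$.

So the triangulated subcategory $\thick E*E^\perp$ contains $\HH$, and equals $\DD$. Let $\pi:\DD\to\thick E$ be the right adjoint of the inclusion. Its kernel is $E^\perp$, and the construction above shows $\pi F\in Z^0*Z^1[-1]$. If $F\in\FF_\BB$, then $Z^0=0$ and $\pi(F[1])=Z^1$. As $\BB=\FF_\BB[1]*\TT_\BB$, Lemma \ref{truncation} applies to $\Phi=H^0\circ\pi$.

Hence $\BB\cap E^\perp$ is a heart of $E^\perp$. It is a length category, being an exact abelian subcategory of $\BB$. Its set $W$ of simple objects is finite, since it is a basis of the direct summand $K_0(E^\perp)$ of $K_0(\DD)$. Finally $\Hom^*(E,W)=0$ and $\Hom^{\le0}(W[1],E)=0$, so $\{E\}\cup W[1]$ is simple-minded.
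\end{proof}

\subsection{Descent}\label{descent}

It remains to prove Proposition \ref{occurs}. Rank two needs a separate argument, based on the following lemma.

\begin{lemma}\label{no chain}
Let $n=2$, and let $\BB=\Filt L$ for a simple-minded collection $L$. There is no family $(E_i)_{i\in\Z}$ of bricks in $\BB$ such that, for all $i$,
\begin{itemize}
\item[(i)] $\{E_i[1],E_{i+1}\}$ is a simple-minded collection and $\Hom^*(E_{i+1},E_i)=0$;
\item[(ii)] there is an exact sequence $0\to E_{i-1}\to Z_i\to E_{i+1}\to0$ in $\BB$ with $Z_i\in\Filt E_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there is one. Put $\DD_i:=\thick E_i$, so that $\DD=\DD_{i+1}*\DD_i$. Let $P$ be given by Assumption \ref{A1} for $L$, and take triangles
\[P\xrightarrow{u}P_i\xrightarrow{f}Q_{i+1}\to P[1]\qquad(P_i\in\DD_i,\ Q_{i+1}\in\DD_{i+1}).\]
Both $\DD_{i-1}$ and $\DD_{i+1}$ map equivalently onto $\DD/\DD_i$. In this quotient we have $E_{i+1}\simeq E_{i-1}[1]$ and $Q_{i+1}\simeq P[1]\simeq P_{i-1}[1]$. So there is a triangle equivalence
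\begin{equation}\label{period}
\DD_{i-1}\simeq\DD_{i+1},\qquad E_{i-1}\mapsto E_{i+1},\qquad P_{i-1}\mapsto Q_{i+1}.
\end{equation}

For $Z\in\DD_j$, let $\ell(Z)$ be the length of its zeroth cohomology in the heart $\Filt E_j$ of $\DD_j$. If $\Hom^*(X,E_j)$ is concentrated in degree zero, then
\begin{equation}\label{count}
\dim\Hom(X,Z)=\ell(Z)\dim\Hom(X,E_j).
\end{equation}
Put $d_i:=\dim\Hom(P,E_i)>0$ and $\ell_i:=\ell(P_i)$. Since $\Hom^*(Q_{i+1},\DD_i)=0$ and $\Hom^*(P_i,E_{i-1})=0$, we have
\[\Hom^*(P_i,E_i)\simeq\Hom^*(P,E_i),\qquad\Hom^*(P_i,E_{i+1})\simeq\Hom^*(P_i,Z_i)\simeq\Hom^*(P,Z_i).\]
These spaces are concentrated in degree zero, of dimensions $d_i$ and $d_{i-1}+d_{i+1}$. By \eqref{period} and \eqref{count},
\begin{gather*}
\dim\End(P_i)=\ell_id_i,\qquad\dim\End(Q_{i+1})=\ell_{i-1}d_{i-1},\\
\dim\Hom(P_i,Q_{i+1})=\ell_{i-1}(d_{i-1}+d_{i+1}).
\end{gather*}

We claim that the map
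\[\End(P_i)\oplus\End(Q_{i+1})\to\Hom(P_i,Q_{i+1}),\qquad(a,b)\mapsto fa+bf\]
is surjective. Let $h:P_i\to Q_{i+1}$. As $\Hom^1(P,P)=0$, we have $hu=fv$ for some $v:P\to P_i$. As $\Hom^1(Q_{i+1},P_i)=0$, we have $v=au$ for some $a$. Then $(h-fa)u=0$, so $h-fa=bf$ for some $b$. This proves the claim. The map kills $(1,-1)\neq0$, so comparing dimensions gives
\begin{equation}\label{inequality}
\ell_{i-1}d_{i+1}<\ell_id_i.
\end{equation}

Because $\Hom^*(P_i,E_i)$ is non-zero and concentrated in degree zero, the zeroth cohomology of $P_i$ is a non-zero projective object of $\Filt E_i$. This category has only one indecomposable projective object. So the ratio $\ell_i/d_i$ depends only on the category $\Filt E_i$, and \eqref{period} gives $\ell_{i-1}d_{i+1}=\ell_{i+1}d_{i-1}$. By \eqref{inequality}, the positive integers $e_i:=\ell_id_i$ satisfy
\[e_{i-1}e_{i+1}=(\ell_{i-1}d_{i+1})^2<e_i^2\qquad\text{for all }i\in\Z.\]
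This fails at an index where $e_i$ is smallest.
\end{proof}

\begin{proof}[Proof of Proposition \ref{occurs}]
It suffices to treat $\TT_\BB$. Indeed, $\FF_\BB=0$ if $\BB=\HH$. In the other case, the assertion for $\FF_\BB$ is the assertion for the torsion class of the intermediate heart $\BB[-1]^{\rm op}$ of $\DD^{\rm op}$.

By Lemma \ref{completion}, a given finite brick of $\TT_\BB$ occurs in some component $\CC$. We must show $\simp\BB\in\CC$. Among the bricks of $\TT_\BB$ occurring in $\CC$, choose $E$ of minimal length in $\BB$. By Lemmas \ref{completion} and \ref{shared}, $\CC$ contains a collection
\[L=\{E\}\cup W[1]\qquad\text{with }W\subset\BB.\]
A simple-minded collection contained in a heart is the set of its simple objects. So it is enough to find a collection in $\CC$ contained in $\BB$ or in $\BB[1]$. For $n=1$ we take $L$.

(i) Let $n\ge3$. Fix $V\in W$ and put $J:=\{E,V[1]\}$. Let $\Phi$ be the zeroth cohomology for the heart $\Filt L$, followed by the quotient functor $\Filt L\to\Filt L/\Filt J$. The objects killed by all $\Phi^p$ form $\thick J$. Since $\Filt L$ is a tilt of $\BB$, Lemma \ref{truncation} shows that $\BB_V:=\BB\cap\thick J$ is a heart of $\thick J$. It is a length category with two simple objects.

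By induction $J$ is connected to $\simp\BB_V$ in $\thick J$. So by Proposition \ref{reduction}(c), the simple objects of $\BB_V$ occur in $\CC$. A simple subobject of $E$ in $\BB_V$ lies in $\TT_\BB$, because $\TT_\BB$ is a torsion-free class in $\BB$. By minimality, $E$ itself is simple in $\BB_V$.

Hence the cokernel in $\BB_V$ of the universal morphism $V\to Z$ to $\Filt E$ lies in $\Filt E$. By universality this cokernel is zero, so the cone of $V\to Z$ lies in $\BB[1]$. This holds for all $V\in W$, and therefore $\mu_E^+(L)\subset\BB[1]$.

(ii) Let $n=2$, and suppose that no collection in $\CC$ is contained in $\BB$ or in $\BB[1]$. Write $L=\{E_0[1],E_1\}$. We extend this pair to a family as in Lemma \ref{no chain}.

Let $\{E_i[1],E_{i+1}\}\in\CC$ with $E_i,E_{i+1}\in\BB$. Its left mutation at $E_{i+1}$ consists of $E_{i+1}[1]$ and the cone of a morphism $E_i\to Z_{i+1}$ with $Z_{i+1}\in\Filt E_{i+1}$. This collection generates a tilt of $\BB$, so the cone lies in $\BB$ or in $\BB[1]$. By our supposition it lies in $\BB$, and we call it $E_{i+2}$.

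Similarly, the right mutation at $E_i[1]$ consists of $E_i$ and the cone of a morphism $Z_i\to E_{i+1}$ with $Z_i\in\Filt E_i$. This cone must lie in $\BB[1]$, and we call it $E_{i-1}[1]$.

We obtain bricks $E_i\in\BB$ for all $i\in\Z$, together with the required collections and exact sequences. Moreover $\deg E_{i+1}\le1\le\deg E_i[1]$. These two degrees differ: this is clear if $\BB=\HH$, and otherwise $\HH[1]$ contains no simple-minded collection. So $\Hom^*(E_{i+1},E_i)=0$ by Proposition \ref{stalk}(b). This contradicts Lemma \ref{no chain}.
\end{proof}

The proof of Theorem \ref{connected} is complete, and we return to silting objects.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a basic silting object with summand $N$, let $L$ be its simple-minded collection, and put $J:=L\cap N^\perp$. The members of $J$ correspond to the summands of $M$ outside $N$. Looking at composition factors of cohomology objects in $\Filt L$, we see that $\thick J=N^\perp$.

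The pair $(N,J)$ determines $M$. Indeed, an object $Y$ has its cohomology with respect to $\Filt L$ in positive degrees if and only if $\Hom^{\le0}(N,Y)=0=\Hom^{\le0}(J,Y)$. To see the `if' part, consider a simple subobject of the lowest cohomology of $Y$. So $(N,J)$ determines the t-structure, hence $L$ and $M$.

Let $M'$ be another basic silting object with summand $N$, and define $J'$ likewise. By Proposition \ref{reduction}(b) and Theorem \ref{connected}, $J$ and $J'$ are connected in $N^\perp$. By Proposition \ref{reduction}(c) and Theorem \ref{KY}, this yields a sequence of irreducible mutations of $M$ at summands outside $N$. Its last term has the pair $(N,J')$, so it is $M'$.
\end{proof}

\section{Applications and examples}\label{examples}

We first verify the hypothesis of Theorem \ref{main} in the four cases of Corollary \ref{applications}. Proposition \ref{tensor} then gives the assertion on $\Lambda\otimes_kA$. We finish with the example showing optimality.

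\subsection{Bricks and skew group algebras}

A finite dimensional algebra is hereditary exactly when all indecomposable objects of its bounded derived category are shifts of modules. For module categories, our condition asks this only of bricks.

\begin{proposition}
The category $\modu A$ has grade at most one if and only if every brick in $\Db(\modu A)$ is a shift of a module.
\end{proposition}

\begin{proof}
One direction is Proposition \ref{stalk}(a). For the other, suppose there are modules $U,W$ with $2\le d:=g(U,W)<\infty$, and choose them of minimal total length.

Let $f\in\End(U)$ be neither zero nor invertible. Both $fU$ and $U/fU$ are quotients of $U$, so they have no non-zero maps to $W$. It follows that $\Ext^1(U/fU,W)=0$. By minimality $g(U/fU,W)=\infty$. Then $g(fU,W)=d$, against minimality. So $U$ is a brick, and dually so is $W$.

Take a triangle $W[d-1]\to X\to U\xrightarrow{\xi}W[d]$ with $\xi\ne0$. There are no morphisms of non-positive degree between $U$ and $W[d-1]$ in either direction. Hence $\Hom^{<0}(X,X)=0$, and an endomorphism of $X$ is determined by the induced maps $a\in\End(U)$ and $b\in\End(W)$. Since $\xi a=b[d]\xi$, these are both zero or both invertible. So $X$ is a brick which is not a shift of a module.
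\end{proof}

Silting objects over $B$ and over $B*G$ are compared in \cite{KKKMM}. Here we only need to compare the numbers $g$.

\begin{proposition}
Let $\operatorname{char}k=p$, and let a finite $p$-group $G$ act on a finite dimensional $k$-algebra $B$. If $\modu B$ has grade at most one, or if $B$ is quasi-tilted, then $\Db(\modu(B*G))$ has a heart of grade at most one.
\end{proposition}

\begin{proof}
For $X,Y\in\Db(\modu(B*G))$ there is a spectral sequence
\[H^i(G,\Hom_B^j(X,Y))\Longrightarrow\Hom^{i+j}_{B*G}(X,Y).\]
Every non-zero $kG$-module has non-zero invariants. So $g(X,Y)$ is unchanged by restriction to $B$, which settles the first case.

Let $B$ be quasi-tilted. Let $\YY$ be the additive closure of the indecomposable modules all of whose predecessors have projective dimension at most one. By \cite[Chapter II]{HRS}, there is a split torsion pair $(\XX,\YY)$ in $\modu B$, and $\Hom^{\ge2}$ vanishes between objects of the heart $\YY[1]*\XX$. This torsion pair is invariant under automorphisms of $B$. Hence the torsion part of a $B*G$-module is a $B*G$-submodule, and the preimages of $\XX$ and $\YY$ form a torsion pair in $\modu(B*G)$. Its tilt restricts into $\YY[1]*\XX$, so it has grade at most one.
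\end{proof}

\subsection{Degenerations of hereditary and canonical algebras}

The next two families are special fibres of families of homological dimension two.

\begin{lemma}\label{change}
Let $t$ be a central non-zero-divisor of a ring $\Gamma$, and let $U,W$ be $\Gamma/(t)$-modules. Then $g(U,W)$ is the same over $\Gamma$ and over $\Gamma/(t)$. The same holds for coherent sheaves on an algebraic stack flat over $k[[t]]$ and on its closed fibre.
\end{lemma}

\begin{proof}
The complex $U\otimes_\Gamma^{\mathbf L}\Gamma/(t)$ has cohomology $U$ in degrees $0$ and $-1$, and no other cohomology. By adjunction there is a triangle
\[\RHom_{\Gamma/(t)}(U,W)\to\RHom_\Gamma(U,W)\to\RHom_{\Gamma/(t)}(U,W)[-1]\to\RHom_{\Gamma/(t)}(U,W)[1].\]
Its long exact sequence gives the assertion. The proof for sheaves is identical.
\end{proof}

We use the lemma as follows. Suppose that, for objects $U,W$ of the special fibre, the groups $\Ext^i(U,W)$ computed on the whole family are finite dimensional, vanish for $i\ge3$, and have Euler characteristic zero. Then $g(U,W)\ne2$, so the special fibre has grade at most one.

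Let $C=(c_{ij})$ be a generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$ and acyclic orientation $\Omega$. For $c_{ij}<0$ put $g_{ij}:=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}:=|c_{ij}|/g_{ij}$. The quiver of $H=H(C,D,\Omega)$ \cite{GLS} has a loop $\varepsilon_i$ at each vertex $i$, and $g_{ij}$ arrows $\alpha$ from $j$ to $i$ for each $(i,j)\in\Omega$. The relations are
\[\varepsilon_i^{f_{ji}}\alpha=\alpha\varepsilon_j^{f_{ij}}\qquad\text{and}\qquad\varepsilon_i^{c_i}=0.\]

\begin{proposition}
The category $\modu H$ has grade at most one.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the algebra defined by the first set of relations alone. It is the tensor algebra over $S=\prod_ik[\varepsilon_i]$ of the bimodule
\[M=\bigoplus_\alpha k[\varepsilon_i]\otimes_{k[z_\alpha]}k[\varepsilon_j],\]
where $z_\alpha$ acts as $\varepsilon_i^{f_{ji}}$ and as $\varepsilon_j^{f_{ij}}$. This bimodule is projective on both sides. The equality $c_if_{ij}=c_jf_{ji}$ shows that $c_i/f_{ji}=c_j/f_{ij}$ is an integer. So $t:=\sum_i\varepsilon_i^{c_i}$ is a central non-zero-divisor, and $\Gamma/(t)=H$.

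For $U,W\in\modu H$, the exact sequence $0\to\Gamma\otimes_SM\otimes_S\Gamma\to\Gamma\otimes_S\Gamma\to\Gamma\to0$ identifies $\RHom_\Gamma(U,W)[1]$ with the cone of a morphism
\[\bigoplus_i\RHom_{k[\varepsilon_i]}(Ue_i,We_i)\to\bigoplus_\alpha\RHom_{k[z_\alpha]}(Ue_i,We_j).\]
Each summand is computed between finite dimensional modules over a polynomial ring in one variable. So it lives in degrees $0,1$ and has Euler characteristic zero. Hence $\RHom_\Gamma(U,W)$ lives in degrees $0,1,2$ and has Euler characteristic zero.
\end{proof}

Now take distinct points $\lambda_1,\ldots,\lambda_r\in\PP^1(k)$ with $r\ge1$, weights $p_i\ge2$ and multiplicities $c_i\ge1$. Let $\rho:\X\to\PP^1$ be the root stack \cite{Ca} obtained by extracting a $p_i$-th root $x_i$ of each divisor $c_i\lambda_i$. The morphism $\rho$ is flat, $\rho_*$ is exact and $\rho_*\OO=\OO$. Near $\lambda_i$, the stack is the quotient by $\mu_{p_i}$ of the curve $x^{p_i}=z^{c_i}$, which is singular if $c_i\ge2$.

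Pulling back the Beilinson resolution of $\OO_{c_i\lambda_i}$ gives an exact sequence
\[0\to\OO^{c_i}\to\OO(1)^{c_i}\to\OO(p_ix_i)/\OO\to0.\]
For $0<j<p_i$, let $V_{ij}\subset\OO(1)^{c_i}$ be the preimage of $\OO(jx_i)/\OO$. It is a vector bundle, because $\OO(p_ix_i)/\OO(jx_i)$ has a resolution of length one by line bundles.

\begin{definition}\label{multiplicities}
Put $T:=\OO\oplus\OO(1)\oplus\bigoplus_{i,j}V_{ij}$. We call $\End(T)$ a \emph{canonical algebra with multiplicities}.
\end{definition}

If all $c_i=1$, then $V_{ij}=\OO(jx_i)$ and we recover the usual canonical algebra \cite{GL1}.

\begin{proposition}
We have $\Db(\modu\End(T))\simeq\Db(\coh\X)$, and $\coh\X$ has grade at most one.
\end{proposition}

\begin{proof}
Each of the listed summands $V$ of $T$ satisfies $\OO^a\subset V\subset\OO(1)^a$, where $a$ is its rank. So for two of them there is a generic isomorphism $\OO(-1)^{ab}\to V^\vee\otimes V'$. Since $H^1(\OO(-1))=0$ and $\X$ has cohomological dimension one, $\Ext^{>0}(T,T)=0$.

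The category $\thick T$ contains all $\OO(m)$ and $\OO(jx_i)/\OO$. The latter sheaves are unchanged by twisting with $\OO(1)$. So $\thick T$ is generated by the line bundles
\begin{equation}\label{line bundles}
\OO(jx_i)(m)\qquad(1\le i\le r,\ 0\le j<p_i,\ m\in\Z).
\end{equation}
Let $F$ be a complex of quasi-coherent sheaves. Beilinson's equivalence, applied to the complexes $\rho_*(F(-jx_i))$, shows that $F=0$ if and only if $\Hom^*(T,F)=0$. It also shows that $F\in\Db(\coh\X)$ if and only if $\Hom^*(T,F)$ is finite dimensional. Thus $T$ is a compact tilting generator, and $\RHom(T,-)$ gives the stated equivalence.

Choose linear forms $u_i,v_i$ with $u_i\neq0$ and $u_i(\lambda_i)=0\ne v_i(\lambda_i)$. The divisors $u_i^{c_i}=tv_i^{c_i}$ on $\PP^1_{k[[t]]}$ are regular and pairwise disjoint. Extracting their $p_i$-th roots gives a regular two dimensional stack $\widehat\X$, flat over $k[[t]]$, with closed fibre $\X$. For $U,W\in\coh\X$, the sheaves $\mathcal Ext^q_{\widehat\X}(U,W)$ are coherent on $\X$. They vanish for $q\ge3$ and have finite support for $q=2$. Hence the groups $\Ext^i_{\widehat\X}(U,W)$ are finite dimensional and vanish for $i\ge3$.

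Their Euler characteristic is additive in $U$. It vanishes if $U$ is one of the bundles \eqref{line bundles}, since $U$ is then the cokernel of $t$ on a line bundle over $\widehat\X$. It remains to see that these bundles span $K_0(\coh\X)\otimes\mathbb Q$. This group is spanned by $\OO$ and the simple sheaves. A simple sheaf away from the $\lambda_i$ has class $[\OO]-[\OO(-m)]$ for some $m$. The simple sheaves over $\lambda_i$ have the classes $c_i^{-1}([\OO(jx_i)]-[\OO((j-1)x_i)])$ for $1\le j\le p_i$, where $\OO(p_ix_i)=\OO(c_i)$. This completes the proof.
\end{proof}

\subsection{Local coefficients}

For commutative $\Lambda$, statements like the following one belong to the change of rings results of \cite{E,G,F}. See also \cite{AH} for the silting-discrete case. We give a short proof which needs neither hypothesis.

\begin{proposition}\label{tensor}
Let $A$ and $\Lambda$ be finite dimensional algebras, with $\Lambda$ local with residue field $k$. Then $M\mapsto\Lambda\otimes_kM$ induces an isomorphism between the posets of basic silting objects of $A$ and of $\Lambda\otimes_kA$. In particular, $A$ satisfies {\rm(T)} if and only if $\Lambda\otimes_kA$ does.
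\end{proposition}

\begin{proof}
Write $X\ge Y$ if $\Hom^{>0}(X,Y)=0$. By \cite[Theorems 2.11 and 2.35]{AI}, this is a partial order on basic silting objects, and its covering relations are the irreducible mutations.

Let $X,Y$ be bounded complexes of finitely generated projective $\Lambda\otimes_kA$-modules. Put $\overline X:=X\otimes_\Lambda k$ and
\[C:=Y\otimes_A\Hom_{\Lambda\otimes A}(X,\Lambda\otimes_kA).\]
This is a bounded complex of finitely generated free modules over the local ring $R=\Lambda^{\rm op}\otimes_k\Lambda$. The complex $C\otimes_R\Lambda$ computes $\Hom^*(X,Y)$, and $C\otimes_Rk$ computes $\Hom_A^*(\overline X,\overline Y)$. By Nakayama's lemma, both have their highest non-zero cohomology in the same degree as $C$. So $X\ge Y$ if and only if $\overline X\ge\overline Y$.

It follows that both $X\mapsto\overline X$ and $M\mapsto\Lambda\otimes_kM$ preserve silting objects and the order. For silting $X$ we also obtain $X\ge\Lambda\otimes_k\overline X\ge X$, whence $\add X=\add(\Lambda\otimes_k\overline X)$. So the two maps are mutually inverse.
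\end{proof}

\subsection{Optimality}

\begin{example}\label{sharp}
Let $Q$ be the quiver with two vertices and two arrows $x,y$ in each direction. Put
\[\Pi:=kQ/(xy-yx)\qquad\text{and}\qquad A:=\Pi/(x^2,y^2).\]
Then $A$ is the trivial extension of the Kronecker algebra. Modules over $\Pi$ are $\Z/2$-graded $k[x,y]$-modules, so $\Pi$ has global dimension two. The elements $x^2,y^2$ form a central regular sequence. Applying Lemma \ref{change} twice, we see that $\modu A$ has grade at most two.

The algebra $A$ does not satisfy (T). Failures of this kind are known (cf.\ \cite[\S6.3]{DIJ}), and we include an argument. Let $\delta:K_0(\proj A)\to\Z$ send both indecomposable projective modules to $1$. All entries of the Cartan matrix are $2$, so the Euler form is $2\delta(X)\delta(Y)$. As $A$ is symmetric, each basic silting object $X_1\oplus X_2$ is tilting \cite[Example 2.8]{AI}. Therefore
\[2\delta(X_i)\delta(X_j)=\dim\Hom(X_i,X_j)\qquad(i,j\in\{1,2\}).\]
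So $\delta(X_1)$ and $\delta(X_2)$ are non-zero and have the same sign. An irreducible mutation keeps one summand, hence keeps this sign. Thus $A$ and $A[1]$ are not joined by irreducible mutations.
\end{example}

\begin{thebibliography}{KKKMM}

\bibitem[Ai]{Ai} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013).

\bibitem[AH]{AH} T. Aihara, T. Honma, \emph{$\tau$-tilting finite triangular matrix algebras}, J. Pure Appl. Algebra 225 (2021).

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012).

\bibitem[AM]{AM} T. Aihara, Y. Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017).

\bibitem[As1]{As1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).

\bibitem[As2]{As2} S. Asai, \emph{Mutations of simple-minded collections revisited}, arXiv:2606.15537.

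\bibitem[Ca]{Ca} C. Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007).

\bibitem[C]{C} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14 (1993).

\bibitem[DF]{DF} W. Dai, C. Fu, \emph{A reduction approach to silting objects for derived categories of hereditary categories}, arXiv:2011.10728.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[D]{D} A. Dugas, \emph{Some algebras that are not silting connected}, arXiv:1906.08348.

\bibitem[E]{E} F. Eisele, \emph{Bijections of silting complexes and derived Picard groups}, arXiv:2101.06258.

\bibitem[F]{F} R. Fushimi, \emph{Silting theory and derived base change}, arXiv:2603.18790.

\bibitem[GL1]{GL1} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).

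\bibitem[GL2]{GL2} W. Geigle, H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).

\bibitem[G]{G} W. Gnedin, \emph{Silting theory under change of rings}, arXiv:2204.00608.

\bibitem[HRS]{HRS} D. Happel, I. Reiten, S. O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem[HW]{HW} W. Hara, M. Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem[KKKMM]{KKKMM} Y. Kimura, R. Koshio, Y. Kozakai, H. Minamoto, Y. Mizuno, \emph{$\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.

\bibitem[KY]{KY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).

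\bibitem[KM]{KM} D. Kussin, H. Meltzer, \emph{The braid group action for exceptional curves}, Arch. Math. 79 (2002).

\bibitem[P]{P} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem[R1]{R1} C. M. Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994).

\bibitem[R2]{R2} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275/276 (1998).

\end{thebibliography}

\end{document}
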